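# The Complete Viscosity Tensor of Normal Dipolar Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive all seven viscosities of a weakly interacting, uncondensed gas of aligned dipolar bosons. The three shear viscosities were previously known in the first Chapman–Enskog approximation with classical statistics [Wang and Bohn, arXiv:2208.08353]. We show that the dipolar exchange energy generates four more: a bulk viscosity, a rotational viscosity and two cross viscosities. All seven are obtained in the first approximation at any fugacity below one. For the non-degenerate gas we then prove upper and lower bounds on the exact coefficients. At zero scattering length, the three shear viscosities exceed their published values by 1.5–3.0%, 1.9–3.6% and 5.0–9.7%, and the bulk and rotational viscosities are independent of the dipole moment. Shear waves traveling along and across the dipoles attenuate differently in a geometry where any symmetric stress gives equal attenuation.

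## I. Introduction

Aligned dipoles scatter anisotropically even at threshold [1], so a gas of them flows as an anisotropic fluid. Wang and Bohn derived the thermal conductivity [2] and viscosity [3] of this fluid for bosons, and later treated fermions and trapped samples [4,5]. Rethermalization rates are also known for elliptically dressed molecules [6]. These calculations use classical statistics, give the particles their free dispersion, and retain only the lowest trial polynomial. The resulting stress is symmetric and traceless. The truncation error has been estimated only by analogy with isotropic gases, where it is about 1% [2].

In this work we go beyond each of these approximations for the viscosity. We include the exchange energy, which supplies the trace and the antisymmetric part of the stress. We include Bose statistics, which in the first approximation leave the ratios of the shear viscosities unchanged. For the non-degenerate gas, we also bound the combined contribution of all higher polynomials from both sides.

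Several ingredients come from earlier work. Exchange is known to distort the momentum distribution of thermal dipolar gases [7], and it has been included in kinetic studies of collective modes of dipolar fermions [8]. Cook and Lucas obtained a rotational viscosity from the anisotropic dispersion of electrons in a crystal [9]. Dusling and Schäfer obtained a bulk viscosity from a self-energy that breaks scale invariance [10]. Here one self-energy does both. Variational lower bounds on transport coefficients are classical [11], and upper bounds were developed by Jensen, Smith and Wilkins [12]. Our upper bounds use a different construction, an expansion in the center-of-mass velocity of the colliding pair.

Section II derives the viscosity tensor and the bounds. Section III applies them to wave attenuation, and Sec. IV concludes. The appendices contain the gradient expansion, the collision integrals and three angular inequalities.

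## II. Anisotropic Viscosity

### A. General

We consider bosons of mass $m$, density $n$ and inverse temperature $\beta$, with interaction

$$V(\mathbf k)=\frac{4\pi\hbar^2a_s}{m}+C_{dd}\,\hat{\mathbf k}\cdot Q\cdot\hat{\mathbf k},\qquad C_{dd}=\frac{8\pi\hbar^2a_d}{m}.\tag{1}$$

Here $a_s$ is the scattering length and $a_d$ is the dipole length of Ref. [3]. For dipoles held along $\hat{\mathbf z}$, $Q=\hat{\mathbf z}\hat{\mathbf z}-\tfrac13\mathbb 1$. Other traceless symmetric $Q$ describe biaxial interactions, such as those produced by elliptical microwaves.

Let $\lambda=\sqrt{2\pi\hbar^2\beta/m}$. We assume $\delta=\max(|a_s|,|a_d|)/\lambda\ll1$ at fixed fugacity $\mathfrak z<1$, and compute each viscosity at its own leading order in $\delta$.

The flow gradient is split into traceless symmetric, antisymmetric and scalar parts,

$$\partial_jU_i=D_{ij}+R_{ij}+\tfrac13\theta\,\delta_{ij}.\tag{2}$$

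The viscosity tensor is symmetric under exchange of its index pairs. It is therefore fixed by the dissipation $\mathcal W=\tau_{ij}\partial_jU_i$, from which the viscous stress follows as $\tau_{ij}=\frac12\,\partial\mathcal W/\partial(\partial_jU_i)$.

### B. Microscopic Theory

Our starting point is the standard weak-coupling kinetic equation [8,13],

$$\partial_tf+\nabla_{\mathbf p}\epsilon\cdot\nabla f-\nabla\epsilon\cdot\nabla_{\mathbf p}f=\mathcal I[f],\qquad \epsilon=\frac{p^2}{2m}+U_H+\Sigma_Q(\mathbf p).\tag{3}$$

The collision integral $\mathcal I$ includes Bose enhancement. The potential $U_H$ collects all momentum-independent mean fields. For any traceless symmetric $S$, we define

$$\Sigma_S(\mathbf p)=C_{dd}\int_{\mathbf p_1}f(\mathbf p_1)\,\hat{\mathbf g}\cdot S\cdot\hat{\mathbf g},\qquad \int_{\mathbf p}\equiv\int\frac{d^3p}{(2\pi\hbar)^3},\tag{4}$$

where $\hat{\mathbf g}$ is the direction of $\mathbf p-\mathbf p_1$. Thus $\Sigma_Q$ is the dipolar exchange energy.

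Quasiparticle calculations of bulk viscosity can fail when the relevant energy shift is no larger than the collisional width [14]. Here the shift is of order $\delta$ and the width is of order $\delta^2$.

Suppose a collision turns $\hat{\mathbf g}$ into $\hat{\mathbf g}'$. The direct and exchange momentum transfers lie along the unit vectors $\mathbf e_\mp\propto\hat{\mathbf g}'\mp\hat{\mathbf g}$. Together with the normal $\hat{\mathbf n}$ to the scattering plane, these form an orthonormal frame. Since $Q$ is traceless, the symmetrized Born cross section of Ref. [1] can be written as

$$\frac{d\sigma}{d\Omega'}=2A^2,\qquad A=a_s-a_d\,\hat{\mathbf n}\cdot Q\cdot\hat{\mathbf n}.\tag{5}$$

It depends only on the orientation of the scattering plane.

Now let $\mathbf p$ be the momentum in the local rest frame and $f_0$ the equilibrium distribution. Appendix A shows that a flow gradient drives the gas through the source

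$$X=\frac{\mathbf p\cdot D\cdot\mathbf p}{m}+\Sigma_G(\mathbf p),\qquad G=RQ-QR+\tfrac13\theta Q.\tag{6}$$

Rotation enters because it turns the distorted distribution away from the dipole axis. Compression enters because $\beta\Sigma_Q$ grows as $n^{1/3}$ along an adiabat.

With $\langle X,\Phi\rangle=\int_{\mathbf p}f_0(1+f_0)X\Phi$, the linearized equation is equivalent to the variational principle

$$\mathcal W=\beta\sup_\Phi\big\{2\langle X,\Phi\rangle-\mathcal D[\Phi]\big\},\tag{7}$$

$$\mathcal D[\Phi]=\frac{2\pi}{m}\int_{\mathbf p}\int_{\mathbf p_1}\int\frac{d\Omega'}{4\pi}\,|\mathbf p-\mathbf p_1|\,A^2f_0f_{01}(1+f_0')(1+f_{01}')\,(\Delta\Phi)^2,\tag{8}$$

where $\Delta\Phi=\Phi'+\Phi_1'-\Phi-\Phi_1$. We call the coefficients defined by the unrestricted supremum *exact*.

### C. Consequences of Symmetry

For aligned dipoles, a traceless symmetric tensor splits into parts with azimuthal index $M=0,1,2$. Their squared norms are

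$$\tfrac32S_{zz}^2,\qquad 2(S_{xz}^2+S_{yz}^2),\qquad \tfrac12(S_{xx}-S_{yy})^2+2S_{xy}^2 .$$

Collisions do not mix these parts, so

$$\mathcal W=2\sum_M\left[\mu_M\,D^{(M)}\!:\!D^{(M)}+2\mu_M'\,D^{(M)}\!:\!G^{(M)}+\mu_M''\,G^{(M)}\!:\!G^{(M)}\right].\tag{9}$$

Equation (6) gives $G_{zz}=2\theta/9$, $G_{xz}=R_{xz}$, $G_{yz}=R_{yz}$ and $G^{(2)}=0$. Seven coefficients therefore appear. Uniaxial symmetry allows only one more, multiplying $R_{xy}^2$, and it vanishes because angular momentum about the dipole axis is conserved.

The parts of the stress that are absent from Ref. [3] include

$$\tfrac13\tau_{ii}=\tfrac23\mu_0'D_{zz}+\tfrac4{27}\mu_0''\theta,\qquad \tfrac12(\tau_{xz}-\tau_{zx})=2\mu_1'D_{xz}+2\mu_1''R_{xz}.\tag{10}$$

Hence $\zeta=\frac4{27}\mu_0''$ is the bulk viscosity and $\mu_1''$ is the rotational viscosity. The aligning field takes up the associated torque.

### D. Approximate Solution at Any Degeneracy

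Define $\mathbf c=\mathbf p\sqrt{\beta/m}$, $\mathbf w=(\mathbf c+\mathbf c_1)/\sqrt2$ and $\mathbf g=(\mathbf c-\mathbf c_1)/\sqrt2$. The first approximation restricts Eq. (7) to $\Phi=\mathbf c\cdot S\cdot\mathbf c$. For scattering angle $\vartheta$,

$$\Delta\Phi=2g^2\sin\vartheta\;\mathbf e_+\cdot S\cdot\mathbf e_- .$$

The statistical factor in Eq. (8) equals $\mathfrak z^2e^{-(w^2+g^2)/2}\mathcal B$, where $\mathcal B$ is the product of $1+f_0$ over all four momenta. After integration over $\mathbf w$, it depends only on $g$ and $\vartheta$. At fixed $g$ and $\vartheta$, the frame $(\mathbf e_+,\mathbf e_-,\hat{\mathbf n})$ is uniformly oriented. The statistics therefore factor out of the anisotropy.

Averaging over rotations about $\hat{\mathbf n}$ gives

$$\mathcal D=\frac{256\,\mathfrak z^2}{5\lambda^6}\sqrt{\frac{\pi}{m\beta}}\;\overline{\mathcal B}\;S\!:\!\mathsf K\!:\!S,$$

$$S\!:\!\mathsf K\!:\!S=\frac52\int\frac{d\Omega_n}{4\pi}A^2\left[S\!:\!S-2\,\hat{\mathbf n}\cdot S^2\cdot\hat{\mathbf n}+\tfrac12(\hat{\mathbf n}\cdot S\cdot\hat{\mathbf n})^2\right].$$

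Here $\overline{\mathcal B}$ is the average of $\mathcal B$ over $\mathbf w,\mathbf g,\hat{\mathbf g}'$ with weight $g^5\sin^2\vartheta\,e^{-(w^2+g^2)/2}$.

The remaining integral involves only moments of a unit vector. Traceless $3\times3$ matrices obey $4\,\mathrm{tr}\,Q^2S^2+2\,\mathrm{tr}\,QSQS=(Q\!:\!Q)(S\!:\!S)+2(Q\!:\!S)^2$, so

$$S\!:\!\mathsf K\!:\!S=a_s^2\,S\!:\!S+\frac87a_sa_d\,\mathrm{tr}\,QS^2+\frac{2a_d^2}{63}\left[8(Q\!:\!Q)(S\!:\!S)-12\,\mathrm{tr}\,Q^2S^2+(Q\!:\!S)^2\right].\tag{11}$$

For the source we use $\beta f_0(1+f_0)\mathbf p/m=-\nabla_{\mathbf p}f_0$ and integrate by parts. The first term of Eq. (6) contributes $2P\,D\!:\!S$, where $P=\mathrm{Li}_{5/2}(\mathfrak z)/\beta\lambda^3$ is the ideal gas pressure. After symmetrizing in $\mathbf p$ and $\mathbf p_1$, the second contributes

$$C_{dd}n^2\int\frac{d\Omega_g}{4\pi}\left[\hat{\mathbf g}\cdot SG\cdot\hat{\mathbf g}-(\hat{\mathbf g}\cdot S\cdot\hat{\mathbf g})(\hat{\mathbf g}\cdot G\cdot\hat{\mathbf g})\right]=\frac{C_{dd}n^2}{5}\,G\!:\!S .$$

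Maximizing over $S$ gives our first main result,

$$\boxed{\;\mathcal W\ \ge\ \mathcal W^{(1)}=2\mu_*\,(D+\gamma G)\!:\!\mathsf K^{-1}\!:\!(D+\gamma G),\;}\tag{12}$$

$$\gamma=\frac{C_{dd}n^2}{10P},\qquad \mu_*=\frac5{128}\sqrt{\frac m{\pi\beta}}\;\frac{\mathrm{Li}_{5/2}(\mathfrak z)^2}{\mathfrak z^2\,\overline{\mathcal B}}.\tag{13}$$

This holds for every $Q$ and every $\mathfrak z<1$. The quantity $\mu_*/a_s^2$ is the known first approximation for a contact Bose gas [15], so no new thermal integral is needed.

For aligned dipoles, the eigenvalues of $\mathsf K$ are

$$K_0=a_s^2+\tfrac8{21}a_sa_d+\tfrac4{63}a_d^2,\quad K_1=a_s^2+\tfrac4{21}a_sa_d+\tfrac4{63}a_d^2,\quad K_2=a_s^2-\tfrac8{21}a_sa_d+\tfrac8{63}a_d^2 .\tag{14}$$

The first approximation is then $(\mu_M,\mu_M',\mu_M'')=(1,\gamma,\gamma^2)\,\mu_*/K_M$. At $\mathfrak z\to0$, its shear coefficients are those of Ref. [3]. Since Eq. (12) is an inequality, the exact bulk and rotational viscosities are strictly positive whenever $a_d\ne0$.

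### E. Bounds on the Exact Solution

We now take aligned dipoles and $\mathfrak z\ll1$, so that $\gamma=\frac25na_d\lambda^2$. Write the exact coefficients as

$$\begin{pmatrix}\mu_M&\mu_M'/\gamma\\ \mu_M'/\gamma&\mu_M''/\gamma^2\end{pmatrix}=\frac{\mu_*}{K_M}\,\mathsf F_M.\tag{15}$$

The first approximation is $\mathsf F_M=\mathsf J$, the matrix with all entries equal to one.

In this limit $\mathbf w$ and $\mathbf g$ are independent standard Gaussian vectors. We write $\mathbb E$ for their average and $(\cdot,\cdot)$ for the Gaussian inner product of functions of $\mathbf g$. The source is even, so $\Phi$ may be taken even. It may also be taken polynomial, because $\mathcal D$ is bounded by a multiple of $\mathbb E[(1+c)\Phi^2]$ and polynomials are dense in that norm.

Set $u(\mathbf g)=\mathbb E_{\mathbf w}[\Phi(\mathbf c)+\Phi(\mathbf c_1)]$. This map multiplies Hermite polynomials of even degree $N$ by $2^{1-N/2}$, so $u$ ranges over all even polynomials. A $\mathbf w$ derivative acts as $+\partial_{\mathbf g}$ on $\Phi(\mathbf c)$ and as $-\partial_{\mathbf g}$ on $\Phi(\mathbf c_1)$. Gaussian integration by parts therefore gives the Hermite expansion

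$$\Phi(\mathbf c)+\Phi(\mathbf c_1)=\sum_{|\alpha|\ \rm even}\frac{\mathrm{He}_\alpha(\mathbf w)}{\alpha!}\,\partial^\alpha u(\mathbf g),$$

where $\alpha$ is a multi-index. A collision changes only $\hat{\mathbf g}$. By orthogonality in $\mathbf w$, $\mathcal D$ is proportional to

$$\mathcal E[u]=\sum_{|\alpha|\ \rm even}\frac{\mathcal R[\partial^\alpha u]}{\alpha!},\qquad \mathcal R[u]=\frac{\mathbb E\big[g\,\mathcal K[u]\big]}{\bar g}.\tag{16}$$

Here $\bar g=\frac{16}5\sqrt{2/\pi}$, and $\mathcal K$ is the angular form at fixed $g$,

$$\mathcal K[\chi]=\frac12\int\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}A^2\,|\chi(\hat{\mathbf g})-\chi(\hat{\mathbf g}')|^2 .\tag{17}$$

We also write $\mathcal K$ for the corresponding operator. Its $l=2$ block is $\mathsf K$. Every term of Eq. (16) is nonnegative, which is what makes an upper bound on the viscosity possible.

Let $\psi_M$ be the normalized harmonic quadratic with index $M$, so that $\mathcal R[\psi_M]=K_M$. The source becomes $\langle X,\Phi\rangle=(n/\beta)(\mathbf g\cdot D\cdot\mathbf g+5\gamma\,\hat{\mathbf g}\cdot G\cdot\hat{\mathbf g},\,u)$. For any real pair $v=(v_1,v_2)$, it follows that

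$$v^T\mathsf F_Mv=K_M\sup_u\left\{2\left(v_1\psi_M+5v_2\psi_M/g^2,\,u\right)-\mathcal E[u]\right\}.$$

Shifting $u$ by the first approximation $(v_1+v_2)\psi_M/K_M$ gives

$$v^T(\mathsf F_M-\mathsf J)v=K_M\sup_u\left\{-2(v_1d_1+v_2d_2,u)-\mathcal E[u]\right\},\tag{18}$$

$$d_1=\frac{g\,\mathcal K\psi_M}{\bar gK_M}-\psi_M,\qquad d_2=\frac{g\,\mathcal K\psi_M}{\bar gK_M}-\frac{5\psi_M}{g^2}.$$

Both residuals are orthogonal to all quadratics. Because $A^2$ is quartic in $\hat{\mathbf n}$, they contain only $l=2,4,6$.

*Lower bound.* Restrict Eq. (18) to polynomials of degree four. Let $x$ be the coefficients of the degree-four Hermite component of $u$, and define the two-column matrix $\mathsf d$ by $(d_i,u)=(\mathsf d^Tx)_i$. Minimizing $\mathcal E$ over the quadratic component leaves a form $x^T\mathsf N_-x$. The supremum is therefore at least $v^T\mathsf d^T\mathsf N_-^{-1}\mathsf d\,v$.

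*Upper bound.* Appendix C provides positive constants $b_0,b_1,b_2$ such that

$$\mathcal K[\chi]\ge\sum_{M'=-2}^{2}b_{|M'|}\,|\chi_{2M'}|^2\tag{19}$$

for even $\chi$. Here $\chi_{2M'}$ are the components along the $l=2$ harmonics of unit mean square. The Cauchy–Schwarz inequality in $g$ then gives, for any even polynomial $\phi$,

$$\mathcal R[\phi]\ge\frac1r\sum_{M'}b_{|M'|}\,|(\psi_{M'},\phi)|^2,\qquad r=\bar g\,(\psi_M,\psi_M/g)=\frac{256}{75\pi}.\tag{20}$$

We apply Eq. (20) to every term of Eq. (16) with $|\alpha|\ge2$. For $\alpha=0$ we use the same argument with the test function $(g^2-7)\psi_M$, for which $r$ is replaced by $13r$. Parseval's identity sums the series over $\alpha$, giving

$$r\,\mathcal E[u]\ge\frac{b_M}{13}\left|\left((g^2-7)\psi_M,u\right)\right|^2+\sum_{N\ge4}\sum_{M'}b_{|M'|}\left\|\psi^*_{M'}(\nabla)\,u_N\right\|^2,\tag{21}$$

where $u_N$ is the Hermite component of degree $N$. The first term and the $N=4$ term together define a form $x^T\mathsf N_+x$.

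For $N\ge6$ we replace each $b_{|M'|}$ by $b=\min(b_0,b_1,b_2)$. The sum over $M'$ then equals $b\left[\frac12\sum_{ik}\|\partial_i\partial_ku_N\|^2-\frac16\|\nabla^2u_N\|^2\right]$. This form is diagonal in the oscillator states with $N=2j+l$, with eigenvalues $b\,c_{jl}$, where

$$c_{jl}=\tfrac12N(N-1)-\tfrac13j(2j+2l+1).\tag{22}$$

For $N\ge6$, $c_{jl}$ is at least $9$, $34/3$ and $15$ when $l=2$, $4$ and $6$, respectively.

We can now maximize Eq. (18) separately in each component. Let $\mathsf T$ be the sum of the Gram matrices of the $N\ge6$ parts of $d_1,d_2$ in the three $l$ sectors, divided by $9$, $34/3$ and $15$. We obtain our second main result, the matrix inequalities

$$\boxed{\;K_M\,\mathsf d^T\mathsf N_-^{-1}\mathsf d\ \le\ \mathsf F_M-\mathsf J\ \le\ rK_M\left(\mathsf d^T\mathsf N_+^{-1}\mathsf d+\frac{\mathsf T}{b}\right).\;}\tag{23}$$

The matrices are at most $3\times3$ and are given explicitly in App. B. The lower bound holds for all couplings. The upper bound holds for $a_d\ne-3a_s$, with explicit constants whenever $a_d/a_s>-3$ or $a_s=0$.

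### F. Viscosities for Upright Dipoles

Table I evaluates Eq. (23) in the two limiting cases. The cross coefficients use the fact that $0\le\mathsf X\le\Delta$ implies $|2\mathsf X_{12}-\Delta_{12}|\le\sqrt{\Delta_{11}\Delta_{22}}$.

**Table I.** Ratio of each exact coefficient to its first approximation. Intervals are rounded outward.

| Case | $\mu_M$ | $\mu_M'$ | $\mu_M''$ |
|---|---|---|---|
| $a_d/a_s\to0$ | 1.0148–1.0167 | 1.042–1.054 | 1.133–1.200 |
| $a_s=0$, $M=0$ | 1.019–1.036 | 1.039–1.082 | 1.126–1.240 |
| $a_s=0$, $M=1$ | 1.015–1.030 | 1.034–1.075 | 1.119–1.235 |
| $a_s=0$, $M=2$ | 1.050–1.097 | absent | absent |

The first interval is an independent check, since it contains the known hard-sphere value 1.0160 [16].

The truncation error for dipoles can be much larger than for hard spheres, because collisions couple the $l=2$ distortion to $l=4$. At $a_d=-3a_s$, the lower bound shows that $\mu_0$ exceeds the value of Ref. [3] by more than 12%.

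At $a_s=0$, the dipole length cancels from $\gamma^2\mu_*/K_{0,1}=(63\sqrt2/640)\,\hbar n^2\lambda^3$. Table I then gives

$$0.155\le\frac{\mu_1''}{\hbar n^2\lambda^3}\le0.172,\qquad 0.0232\le\frac{\zeta}{\hbar n^2\lambda^3}\le0.0256 .\tag{24}$$

Weaker dipoles distort the distribution less, but the distortion lasts longer, and the two effects compensate. Equation (24) applies at frequencies well below the collision rate.

## III. Attenuation of Shear Waves

Consider a transverse wave of frequency $\omega$, traveling at angle $\Theta$ to the dipoles and polarized in the plane containing them. Its gradient $\partial_jU_i$ is proportional to $e_i\hat k_j$, with $\hat{\mathbf k}=(\sin\Theta,0,\cos\Theta)$ and $\mathbf e=(\cos\Theta,0,-\sin\Theta)$. Equation (9) gives the effective viscosity

$$\mu_T(\Theta)=\mu_1\cos^22\Theta+\tfrac14(3\mu_0+\mu_2)\sin^22\Theta+2\mu_1'\cos2\Theta+\mu_1''.\tag{25}$$

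At $\Theta=0$ and $\pi/2$, reflection symmetry decouples this wave from density and temperature. Neither heat conduction nor $U_H$ then affects it. The dispersion relation is $k^2=i\omega mn/\mu_T$, and the attenuation length is $r_a=\sqrt{2\mu_T/mn\omega}$.

These two waves have the same strain rate and opposite vorticity. Any symmetric stress therefore gives them equal attenuation. We find instead

$$r_a^2(0)-r_a^2(\pi/2)=\frac{8\mu_1'}{mn\omega}.\tag{26}$$

This is the analog of the difference between two Miesowicz viscosities of an aligned nematic [17]. It is first order in $\gamma$, and corrections to the ordinary shear viscosities cancel from it. For a non-degenerate gas with $a_s=0$, Table I gives

$$1.60\,na_d\lambda^2\le\frac{\mu_T(0)-\mu_T(\pi/2)}{\mu_1}\le1.70\,na_d\lambda^2 .\tag{27}$$

As an illustration, take $^{164}$Dy with $a_d=199a_0$ [2], $n=10^{14}\,\mathrm{cm}^{-3}$ and a temperature of 500 nK. Then $a_d/\lambda\approx0.05$ and $n\lambda^3\approx0.7$. The first approximation predicts a relative difference $4\gamma\approx7\%$.

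For sound, setting $\mathbf e=\hat{\mathbf k}$ gives the longitudinal viscosity

$$\mu_L(\Theta)=3\mu_0\left(\cos^2\Theta-\tfrac13\right)^2+\mu_1\sin^22\Theta+\mu_2\sin^4\Theta+\tfrac43\mu_0'\left(\cos^2\Theta-\tfrac13\right)+\zeta .\tag{28}$$

Here the new terms compete with corrections of relative order $\delta$ to the $\mu_M$. Shear waves are therefore the cleaner test.

## IV. Conclusions and Outlooks

Exchange gives a normal dipolar Bose gas every viscosity that its symmetries and conservation laws allow. In the first approximation, the whole tensor follows from replacing the strain rate $D$ by $D+\gamma G$, at any fugacity below one. For the non-degenerate gas, Eq. (23) bounds the error of this approximation to all polynomial orders.

The bounds are proved for the linearized collision problem. The kinetic equation and its gradient expansion are assumed, as usual in transport theory. We have not obtained upper bounds at finite degeneracy, or at the single ratio $a_d=-3a_s$, where the cross section vanishes for incidence along the dipoles.

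Strongly dipolar molecules also need separate treatment. The NaK example of Ref. [3] has $a_d\approx6\lambda$, outside the weak-coupling regime, so magnetic atoms are the more direct setting for Eq. (26). The expansion behind Eq. (16) has a counterpart for odd $\Phi$, which offers a route to similar bounds on the thermal conductivity.

## Appendix A: Linearizing the Kinetic Equation

We follow the usual procedure of Landau kinetic theory [18]. In the local rest frame, let $\epsilon_0=p^2/2m+\Sigma_Q$ and $\mathbf v=\nabla_{\mathbf p}\epsilon_0$. Local equilibrium is $f_0=(e^\Xi-1)^{-1}$, with $\Xi=\beta\epsilon_0-\ln\mathfrak z$. Define

$$\Lambda=\beta^{-1}\,n\,\partial_n\Xi,$$

where the derivative is taken at fixed $\mathbf p$ and fixed entropy per particle.

Along a trajectory of Eq. (3), the terms in $\dot p_i$ that contain flow gradients are $(mv_j-p_j)\partial_iU_j-mv_j\partial_jU_i$. Their contraction with $v_i$ is $-p_iv_j\partial_jU_i$. The Euler equations conserve entropy and change the density at the rate $-n\theta$. The even part of the streaming term is therefore

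$$\beta f_0(1+f_0)X_{ij}\,\partial_jU_i,\qquad X_{ij}=p_iv_j+\delta_{ij}\Lambda .\tag{A1}$$

The odd part drives heat conduction and decouples by parity.

The momentum moment of Eq. (3) gives the body force $-n\nabla U_H$ and the rest-frame flux

$$\Pi_{ij}=\int_{\mathbf p}f\,p_iv_j+\tfrac12\delta_{ij}\int_{\mathbf p}f\,\Sigma_Q .$$

Varying $f$ and integrating by parts yields

$$\delta\Pi_{ij}=\int_{\mathbf p}p_iv_j\,\delta\bar f,\qquad \delta\bar f=\delta f-\frac{\partial f_0}{\partial\epsilon_0}\,\delta\Sigma_Q .$$

The kernel in Eq. (4) is symmetric, and $n\partial_nf_0=\Lambda\,\partial f_0/\partial\epsilon_0$. Hence

$$\int_{\mathbf p}\Lambda\,\delta\bar f=\int_{\mathbf p}(\Lambda-n\partial_n\Sigma_Q)\,\delta f=0 .$$

The last step holds because the bracket is a combination of $1$ and $\epsilon_0$, while $\delta f$ carries no density or energy.

Writing $\delta\bar f=-f_0(1+f_0)\Phi$, we obtain $\tau_{ij}=-\delta\Pi_{ij}=\langle X_{ij},\Phi\rangle$. The linearized collision integral also depends only on $\delta\bar f$. It is a symmetric operator on $\Phi$, whose quadratic form is Eq. (8) at leading order. This gives Eq. (7) with $X=X_{ij}\partial_jU_i$, and the pair symmetry of the viscosity tensor.

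To first order in $\delta$, $\Sigma_Q$ is a radial function times $\mathbf p\cdot Q\cdot\mathbf p$, so it changes neither the density nor the entropy. Adiabats thus have fixed $\mathfrak z$ and $\beta\propto n^{-2/3}$. Along them, $\Sigma_Q$ equals $n$ times a function of $\mathbf p/n^{1/3}$, so

$$\Lambda=-\frac{p^2}{3m}+\frac13\Sigma_Q-\frac13\mathbf p\cdot\nabla_{\mathbf p}\Sigma_Q .$$

Substitution in Eq. (A1) gives

$$X=D_{ij}\,p_i\left(\frac{p_j}m+\frac{\partial\Sigma_Q}{\partial p_j}\right)+R_{ij}\,p_i\frac{\partial\Sigma_Q}{\partial p_j}+\frac\theta3\Sigma_Q .\tag{A2}$$

The middle term equals $\Sigma_{RQ-QR}$. The self-energy in the first term changes each coefficient only at relative order $\delta$, as do corrections to the collision operator. Dropping it gives Eq. (6).

## Appendix B: Evaluation of the Collision Integrals

With $g_\pm=(g_x\pm ig_y)/\sqrt2$, we use the harmonic polynomials

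$$Y_0=\tfrac12(3g_z^2-g^2),\qquad Y_1=g_zg_+,\qquad Y_2=g_+^2,$$

$$H_0=\tfrac18(35g_z^4-30g_z^2g^2+3g^4),\qquad H_1=\tfrac12(7g_z^2-3g^2)Y_1,\qquad H_2=\tfrac12(7g_z^2-g^2)Y_2 .$$

Then $\psi_M=Y_M/\|Y_M\|$, with $\|Y_M\|^2=3,1,2$. The degree-four component is

$$u_4=\frac{x_2(g^2-7)Y_M+x_4H_M+\frac14x_0(g^4-10g^2+15)}{\|Y_M\|},$$

where $x_0$ is present only for $M=0$.

On the unit sphere, let $K_M'$ and $K_M''$ be the matrix elements of $\mathcal K$ for the pairs $(Y_M,H_M)$ and $(H_M,H_M)$, divided by the mean of $|Y_M|^2$. Let $\varrho_M$ be the ratio of the means of $|H_M|^2$ and $|Y_M|^2$. Let $L_M$ be the matrix element between the normalized $l=2$ and $l=6$ harmonics. Inserting polynomials in Eqs. (C3), (C4) and (C6) below gives:

| $M$ | $\varrho_M$ | $K_M'$ | $K_M''/\varrho_M$ | $14157L_M^2/a_d^4$ |
|---|---|---|---|---|
| 0 | $\frac59$ | $\frac{10}{63}a_d(a_s+\frac2{33}a_d)$ | $a_s^2+\frac{52}{231}a_sa_d+\frac{674}{9009}a_d^2$ | $5$ |
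| 1 | $\frac23$ | $\frac{10}{63}a_d(a_s-\frac8{165}a_d)$ | $a_s^2+\frac{221}{1155}a_sa_d+\frac{3349}{45045}a_d^2$ | $\frac{35}9$ |
| 2 | $\frac13$ | $\frac5{63}a_d(a_s-\frac{62}{165}a_d)$ | $a_s^2+\frac{104}{1155}a_sa_d+\frac{683}{9009}a_d^2$ | $\frac{14}9$ |

All radial integrals follow from $\mathbb E\,g^{k+2}=(k+3)\,\mathbb E\,g^k$. In particular, $\mathsf d$ is given by

$$(d_1,u_4)=x_2+\frac{8K_M'}{K_M}x_4,\qquad (d_2,u_4)=3x_2+\frac{8K_M'}{K_M}x_4 .\tag{B1}$$

Next define $\mathcal C_M[B]=\sum_{M'}B_{|M'|}\|\psi_{M'}^*(\nabla)u_4\|^2$. A Hermite polynomial is determined by its leading part. Those with leading parts $g_z^ig_+^jg_-^k$ are orthogonal, with squared norms $i!\,j!\,k!$. Differentiating the leading part of $u_4$ gives

$$\begin{aligned}
\mathcal C_0[B]&=\tfrac{98}3B_0x_2^2+\tfrac43B_0(2x_2+9x_4+x_0)^2+\tfrac83B_1(x_2-6x_4+x_0)^2+\tfrac23B_2(4x_2-3x_4-2x_0)^2,\\
\mathcal C_1[B]&=\tfrac43B_0(x_2+9x_4)^2+18B_1(x_2+2x_4)^2+(6B_1+2B_2)(2x_2-3x_4)^2,\\
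\mathcal C_2[B]&=\tfrac13B_0(4x_2-9x_4)^2+(8B_1+2B_2)(x_2+3x_4)^2+9B_2(2x_2-x_4)^2 .
\end{aligned}\tag{B2}$$

For a quartic $u$, the $|\alpha|=2$ terms of Eq. (16) sum to $\mathcal C_M[K]$ and the higher terms vanish. Also $\mathcal R[u_4]=17K_Mx_2^2+48K_M'x_2x_4+80K_M''x_4^2$. Minimizing over the quadratic component subtracts $K_M(d_1,u_4)^2$. Together with Eq. (21), this gives

$$\begin{aligned}
x^T\mathsf N_-x&=\mathcal C_M[K]+16K_Mx_2^2+32K_M'x_2x_4+\left(80K_M''-\frac{64K_M'^2}{K_M}\right)x_4^2,\\
x^T\mathsf N_+x&=\mathcal C_M[b]+\tfrac{196}{13}b_Mx_2^2 .
\end{aligned}\tag{B3}$$

For the higher degrees we need

$$\eta\equiv\|g\psi_M/\bar g\|^2=\frac{175\pi}{512},\qquad \|5\psi_M/g^2\|^2=\frac53,\qquad (g\psi_M/\bar g,\,5\psi_M/g^2)=\frac56 .$$

Both of these functions have unit overlap with $\psi_M$. Subtracting the degree-four parts from the Gram matrices of the residuals gives

$$\mathsf T=\frac19\begin{pmatrix}\eta-\frac{15}{14}&\eta-\frac{22}{21}\\[2pt] \eta-\frac{22}{21}&\eta-\frac9{14}\end{pmatrix}+\left[\frac3{34}\left(\eta-\frac{64}{63}\right)\frac{K_M'^2}{\varrho_M}+\frac{\eta L_M^2}{15}\right]\frac{\mathsf J}{K_M^2}.\tag{B4}$$

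For $a_s=0$ we use the unit $4a_d^2/63$. Then $(K_0,K_1,K_2)=(1,1,2)$, and App. C allows $(b_0,b_1,b_2)=(0.88,0.86,1.14)$. After minimizing over $x_0$, the entries $(\mathsf N_{22},\mathsf N_{24},\mathsf N_{44})$ behind Table I are:

| $M$ | $8K_M'/K_M$ | $\mathsf N_-$ | $\mathsf N_+$ |
|---|---|---|---|
| 0 | $40/33$ | $(74.952,\,-3.290,\,265.19)$ | $(60.842,\,-1.459,\,184.16)$ |
| 1 | $-32/33$ | $(75.333,\,-13.939,\,331.51)$ | $(59.379,\,-3.120,\,223.92)$ |
| 2 | $-62/33$ | $(121.333,\,-19.515,\,177.78)$ | $(72.081,\,-3.600,\,116.46)$ |

For $a_d=-3a_s$, in the unit $a_d^2/63$, we have $(K_0,K_1,K_2)=(3,7,23)$. For $M=0$, $8K_0'/K_0=-80/11$ and $\mathsf N_-=(316.29,-249.35,1282.76)$. These give $(\mathsf F_0)_{11}>1.125$.

## Appendix C: Inequalities for the Angular Collision Operator

The operator $\mathcal K$ is nonnegative and conserves $M$, so it suffices to prove Eq. (19) separately for $M=0,1,2$. Write an even function as $\chi=h(z)e^{iM\varphi}$ on the hemisphere $0\le z\le1$. Set $s=\sqrt{1-z^2}$ and $a=a_s+a_d/3$, so that $A=a-a_d\hat n_z^2$. Then

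$$\mathcal K[\chi]=\int_0^1\nu h^2dz-\int_0^1\!\!\int_0^1\Gamma_M(z,Z)\,h(z)h(Z)\,dz\,dZ,\tag{C1}$$

$$\nu=a^2-aa_ds^2+\tfrac38a_d^2s^4\ \ge\ a^2/3 .$$

The symmetric kernel $\Gamma_M$ is the average of $A^2\cos M\varphi$ over the relative azimuth. With $s_Z=\sqrt{1-Z^2}$,

$$\hat n_z^2=\frac{s^2s_Z^2\sin^2\varphi}{1-(zZ+ss_Z\cos\varphi)^2}.$$

The integrand is a rational function of $\cos\varphi$. For $z<Z$, the averages are

$$\Gamma_0=q_0(Z),\qquad \Gamma_1=\frac{zZ}{ss_Z}\,q_1(Z),\qquad \Gamma_2=\frac{z^2q_2(Z)-Z^2q_1(Z)}{s^2s_Z^2},$$

$$\begin{aligned}
q_0&=a^2-2aa_d(1-Z)+\tfrac12a_d^2(1-Z)^2(2+Z),\\
q_1&=Z^{-1}(1-Z)^2\left[-2aa_d+\tfrac12a_d^2(1-Z)(3+Z)\right],\\
q_2&=(1-Z)^2\left[-2aa_d(2-Z)+\tfrac12a_d^2(1-Z)(8-3Z-Z^2)\right].
\end{aligned}\tag{C2}$$

In this appendix primes denote $z$ derivatives. Direct differentiation shows that $q_0'=\nu'/z$, $q_1'=s^2\nu'/z^3$ and $q_0(1)=\nu(1)$.

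*Sectors $M=0$ and $M=1$.* For $M=0$, let $I=\int_0^zh$. The double integral in Eq. (C1) equals $\int q_0\,(I^2)'=\int\nu\,(I^2/z)'$. Therefore

$$\mathcal K=\int_0^1\nu\left(h-\frac Iz\right)^2dz .\tag{C3}$$

For $M=1$, let $I=\int_0^z(zh/s)$. The double integral equals $-\int q_1'I^2=\int\nu\,(s^2I^2/z^3)'$. Therefore

$$\mathcal K=\int_0^1\nu\left[\left(h-\frac{sI}{z^2}\right)^2+\frac{2I^2}{z^4}\right]dz .\tag{C4}$$

When $A=1$, $\mathcal K$ is the variance of $\chi$. The bilinear versions of these identities with $\nu=1$ thus express $\chi_{2M}$ through the quantities being squared. Applying Cauchy–Schwarz with weight $\nu$ proves Eq. (19) with

$$\frac1{b_0}=\int_0^1\frac{5z^4}{\nu}\,dz,\qquad \frac1{b_1}=\int_0^1\frac{5z^2(3-2z^2)}{3\nu}\,dz .\tag{C5}$$

*Sector $M=2$.* Write $h=\sqrt{15/8}\,s^2F$. Define $I=\int_0^zF$ and $J=\int_0^z2zI=\frac23z^3y$. Integrating by parts, the double integral in Eq. (C1) becomes

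$$\frac{15}8\int_0^1\left[-\frac{s^4\nu'}{z}I^2-\frac12\left(\frac{q_2'}z\right)'J^2\right]dz .$$

Here we used $(z^2q_1)'+2zq_2-z^2q_2'=-s^4\nu'/z$. One more integration by parts gives

$$\frac8{15}\mathcal K=\int_0^1\left[\nu s^4\left(F-\frac Iz\right)^2+\frac{\nu s^2}{z^2}J'^2+\frac12\left(\frac{q_2'}z\right)'J^2\right]dz .$$

Let dots denote derivatives with respect to $z^2$, so that $F-I/z=2(z^5\dot y)'/3z^2$. We apply the identity

$$\int\kappa\,[(\phi\xi)']^2=\int\left[\kappa\phi^2\xi'^2-\phi\,(\kappa\phi')'\,\xi^2\right],$$

with $\phi=z^5$ in the first term and $\phi=z^3$ in the second. The boundary terms vanish. With $[\![\,\cdot\,]\!]=5\int_0^1z^4(\cdot)\,dz$, the result is

$$6\mathcal K=\left[\!\left[\,\nu_0y^2+\nu_1s^2y'^2+4\nu z^4s^4\ddot y^2\,\right]\!\right],\tag{C6}$$

$$\nu_0=6a^2-aa_d(2+15s^2)+a_d^2s^2\left(3+\tfrac{21}2s^2\right),\qquad \nu_1=6a^2-\tfrac{17}2aa_ds^2+\tfrac{33}8a_d^2s^4\ \ge\ \tfrac32a^2 .$$

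The $l=2$ harmonic has $y=1$, so the case $A=1$ shows that $\chi_{22}=[\![y]\!]$. The operator $-z^{-4}\partial_zz^4s^2\partial_z$ has eigenvalues $2j(2j+5)$ on even polynomials. Hence $[\![s^2y'^2]\!]\ge14\left([\![y^2]\!]-[\![y]\!]^2\right)$, and

$$6\mathcal K\ge[\![(\nu_0+21a^2)y^2]\!]-21a^2[\![y]\!]^2 .$$

When $\nu_0+21a^2>0$, Cauchy–Schwarz proves Eq. (19) with

$$6b_2=\left[\!\left[\frac1{\nu_0+21a^2}\right]\!\right]^{-1}-21a^2 .\tag{C7}$$

*Positivity.* The constants $b_0$ and $b_1$ are positive whenever $a\ne0$. For $b_2$, set $a_d=1$ and note that $\nu_0\ge(9a^2+2a-3)/14$.

For $a<0$ or $a\ge1/2$, $\nu_0$ is positive, and so is $b_2$. For $1/3\le a\le1/2$, we have $\nu_0\ge-2/21$ everywhere, $\nu_0\ge7/8$ for $z^2\le1/2$, and $21a^2\ge7/3$. Thus

$$\left[\!\left[\frac{21a^2\nu_0}{\nu_0+21a^2}\right]\!\right]\ge\frac73\left(\frac3{11}\,2^{-5/2}-\frac2{47}\right)>0,$$

which is equivalent to $b_2>0$. These cases cover $a_d/a_s>-3$ and $a_s=0$.

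In the remaining range $0<a<1/3$, some $b_2>0$ still exists. There $\mathcal K$ is the multiplication operator $\nu\ge a^2/3$ minus a compact operator, and its null space contains only constants. It therefore has a spectral gap.

*Values.* At $a_d=0$, all $b_M$ equal $a_s^2$. At $a_s=0$, $\nu=a_d^2(11-30z^2+27z^4)/72$ and $\nu_0+21a^2=a_d^2(65-114z^2+63z^4)/6$. Partial fractions give

$$\int_0^1\frac{(z^2,\ z^4)\,dz}{11-30z^2+27z^4}=(0.08344,\ 0.04947),\qquad \int_0^1\frac{z^4\,dz}{65-114z^2+63z^4}=0.012035 .$$

Hence $(b_0,b_1,b_2)=(0.884,\,0.867,\,1.145)\times4a_d^2/63$, which we rounded down in App. B.
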